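\documentclass{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newdefinition{question}[theorem]{Question}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}_1}
\newcommand{\cU}{\mathcal{U}_1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}

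\begin{document}

\title{Elementary subalgebras and elementary abelian subgroups in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected, reductive group over $\F_p$ with Lie algebra $\g$. When $p$ is at least the Coxeter number and prime to the order of the fundamental group, J. Warner identified Quillen's category of elementary abelian $p$-subgroups of $G(\F_p)$ with the category of rational elementary subalgebras of $\g$. We determine, for all primes and all forms of $G$, exactly when there is such an identification compatible with inclusions and conjugation. The condition on the fundamental group is necessary. The sharp bounds are $n<2p$ for $\mathrm{SL}_n$ and $\mathrm{Sp}_n$, $n<3p$ for $\mathrm{SO}_n$ ($n\ge7$), $p\ge3$ for $G_2$, $p\ge5$ for $F_4$ and $E_6$, and $p\ge 11$ for $E_7$ and $E_8$. We also describe the $\F_q$-linear subgroups of $G(\F_q)$, $q>p$, for every separably good prime. Outside the range above, there are strictly fewer of them than there are rational elementary subalgebras.
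\end{abstract}

\maketitle

The variety $\E(r,\g)$ of $r$-dimensional elementary subalgebras of a restricted Lie algebra was introduced by J. Carlson, E. Friedlander, and J. Pevtsova \cite{CFP} as a counterpart to the elementary abelian $p$-subgroups which control the cohomology of a finite group \cite{Quillen}. For the Lie algebra of a reductive group $G$ over $\F_p$, J. Warner turned this analogy into an isomorphism of categories (\cite{Warner}, Theorem 3.3 and Proposition 3.8). The $\F_q$-rational elementary subalgebras correspond to the $\F_q$-linear elementary abelian subgroups of $G(\F_q)$, and for $q=p$ these are all of them. He assumes that $p$ is at least the Coxeter number $h$, so that the Baker--Campbell--Hausdorff formula is available on a maximal unipotent subgroup.

Part of this picture is known to survive for $p<h$. Extending work of Serre, Seitz \cite{Seitz}, and Carlson, Lin, and Nakano \cite{CLN}, P. Sobaje constructed a canonical exponential map on the restricted nullcone which preserves commutation for every separably good prime \cite{So1,So2}. Pevtsova and J. Stark used it to match \emph{maximal} elementary subalgebras with maximal elementary abelian subgroups \cite{PS}. To treat the other subalgebras one must know whether sums are sent to products. For $\mathrm{GL}_n$, a formula of Serre (\cite{Serre}, (4.1.7)) shows that this can fail.

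In this paper we find the exact range of validity of Warner's theorem. It is condition $(\star\star)$ of \S\ref{Review}, whose bounds appear in Table \ref{Bounds}. Theorem \ref{Suff} proves the isomorphism of categories under $(\star\star)$, for every $q$. This lowers the bound $h$ to about $h/2$ in types $A$ and $C$, to about $h/3$ in types $B$ and $D$, and from $30$ to $11$ in type $E_8$. It also covers the bad prime $3$ for $G_2$. Theorem \ref{Main} is the converse. If $(\star\star)$ fails, then no isomorphism between the two categories over $\F_p$ respects inclusions and conjugation, whether or not it comes from an exponential map. This theorem makes no assumption on $p$, on the isogeny type, or on the $\F_p$-structure.

The positive results rest on Proposition \ref{Formula}, which extends Serre's formula to reductive groups: the failure of additivity is measured by a single term $\omega$, homogeneous of degree $p$. In \S\ref{Beyond} we use $\omega$ to describe what happens for the remaining separably good primes. For $q>p$ the $\F_q$-linear subgroups correspond to the subalgebras closed under $\omega$, and outside $(\star\star)$ the two categories do not even have the same number of objects. For $q=p$ the numbers of objects always agree. In that case accidental isomorphisms which ignore inclusions can occur (Example \ref{GL4}), and we do not classify these.

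\section{Review and Preliminaries}\label{Review}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $q=p^d$. Let $G$ be a connected, reductive group over $k$ with a fixed $\F_p$-structure, not necessarily split, and let $\g=\Lie(G)$. Write $G_{sc}\to G'$ for the universal cover of the derived group, and $|\pi|$ for its degree. As in \cite{PS}, the prime $p$ is \emph{separably good} if it is good and $p\nmid|\pi|$. Our condition is the following.
\begin{equation}\tag{$\star\star$}
\begin{aligned}
(1)&\ \text{every component of the root system satisfies the bound in Table \ref{Bounds};}\\
(2)&\ p\nmid|\pi|.
\end{aligned}
\end{equation}
These bounds imply that $p$ is good, except for $G_2$ with $p=3$.

\begin{table}[ht]
\caption{The sharp bounds on $p$}\label{Bounds}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c||l|c|c|}
\hline
Type&$h$&Bound&Type&$h$&Bound\\
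\hline
$A_n$, $n\ge1$&$n+1$&$2p>n+1$&$G_2$&$6$&$p\ge3$\\
$B_n$, $n\ge3$&$2n$&$3p>2n+1$&$F_4$, $E_6$&$12$&$p\ge5$\\
$C_n$, $n\ge2$&$2n$&$p>n$&$E_7$&$18$&$p\ge11$\\
$D_n$, $n\ge4$&$2n-2$&$3p>2n$&$E_8$&$30$&$p\ge11$\\
\hline
\end{tabular}
\end{table}

Put $\cN=\{X\in\g\mid X^{[p]}=0\}$ and $\cU=\{u\in G\mid u^p=1\}$. An \emph{elementary subalgebra} is an abelian subalgebra $\epsilon\subset\g$ contained in $\cN$. It is \emph{$\F_q$-expressible} if it is spanned by $\epsilon(\F_q)$. Those of dimension $r$ are the $\F_q$-points of $\E(r,\g)$.

\begin{definition}[\cite{Warner}, \S3]
The category $\cC_{\g}(\F_q)$ has as objects the $\F_q$-expressible elementary subalgebras, and as morphisms the maps induced by $\Ad_g$ for $g\in G(\F_q)$. Quillen's category $\cC_{G(\F_q)}$ has as objects the elementary abelian $p$-subgroups of $G(\F_q)$, and as morphisms the maps induced by conjugation $c_g$ for $g\in G(\F_q)$.
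\end{definition}

\begin{definition}
An isomorphism $\cF$ from a full subcategory of $\cC_\g(\F_q)$ to a full subcategory of $\cC_{G(\F_q)}$ is \emph{equivariant} if $\epsilon\subset\epsilon'$ is equivalent to $\cF(\epsilon)\subset\cF(\epsilon')$, and if $\cF(\Ad_g\epsilon)=c_g\cF(\epsilon)$ and $\cF(\Ad_g)=c_g$ for all $g\in G(\F_q)$.
\end{definition}

The isomorphism of \cite{Warner} is equivariant by construction.

For the rest of this section $p$ is separably good. In geometric arguments we replace $G$ by the product of the simple factors of $G_{sc}$, with each $\mathrm{SL}_n$ enlarged to $\mathrm{GL}_n$. This does not affect $\cN$ and $\cU$, or sums and products of their commuting elements. After this change $\g$ carries a nondegenerate invariant form.

A cocharacter $\lambda$ defines a grading $\g=\bigoplus\g(i)$, a Levi subgroup $G_0=C_G(\lambda)$, and opposite parabolic subgroups $P^\pm=G_0U^\pm$. Every nilpotent $X\ne0$ has an \emph{associated cocharacter} $\lambda$, with the following properties (\cite{Jantzen}, \S5). Here $\cc(X)$ is the centralizer of $X$ in $\g$.
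\begin{enumerate}
\item[(A1)] $X\in\g(2)$, $[\g(0),X]=\g(2)$, $\cc(X)\subset\bigoplus_{i\ge0}\g(i)$, and $C_G(X)\subset P^+$.
\item[(A2)] The group $C=C_G(X)\cap G_0$ is reductive, with Lie algebra $\cc(X)\cap\g(0)$. If $S$ is a maximal torus of $C$, then $X$ is distinguished in the Lie algebra of the Levi subgroup $C_G(S)$.
\item[(A3)] In a classical group, a Jordan block of $X$ of size $m$ on the natural module contributes the weights $m-1,m-3,\ldots,1-m$.
\end{enumerate}
By (A1), $\ad X$ is injective on $\g(i)$ for $i<0$. If $X\in\cN$, then $(\ad X)^p=0$, and it follows that
\begin{equation}\label{Height}
\g(i)=0\quad\text{for }|i|>2p-2 .
\end{equation}

We write $x_+(t)$ and $x_-(t)$ for the upper and lower unitriangular matrices in $\mathrm{SL}_2$.

\begin{theorem}[\cite{So1}, \cite{Seitz}, \cite{McNinch}]\label{Exp}
There is a $G$-equivariant isomorphism of varieties $\exp:\cN\to\cU$, defined over $\F_p$, with the following properties.
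\begin{enumerate}
\item The map $t\mapsto\exp(tX)$ is a homomorphism with tangent vector $X$.
\item $[X,Y]=0$ if and only if $\exp X$ and $\exp Y$ commute.
\item If $\lambda$ is associated to $X\neq0$, there is a homomorphism $\varphi:\mathrm{SL}_2\to G$ with $\varphi(x_+(t))=\exp(tX)$ and $\varphi(\mathrm{diag}(t,t^{-1}))=\lambda(t)$.
\end{enumerate}
For classical groups, $\exp$ is the exponential series truncated below degree $p$.
\end{theorem}

The map is constructed in \cite{So1} for simple groups, and the homomorphisms $\varphi$ are those of \cite{Seitz} and \cite{McNinch}. Compatibility with an arbitrary $\F_p$-structure follows from the uniqueness theorem in \S3 of \cite{So2}. We write $\log$ for the inverse map, and $u^c=\exp(c\log u)$ for $c\in k$. Following \cite{Warner}, an elementary abelian $p$-subgroup $E$ is \emph{$\F_q$-linear} if $u^c\in E$ for all $u\in E$ and $c\in\F_q$.

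\section{Products of Commuting Exponentials}\label{Products}

In this section $p$ is separably good. Let $\cP$ be the variety of commuting pairs in $\cN$. For $(X,Y)\in\cP$ put
\[
X*Y=\log(\exp X\exp Y),\qquad \omega(X,Y)=X*Y-X-Y .
\]

\begin{lemma}\label{Degree}
Let $f:\cP\to\g$ be a $G$-equivariant morphism and let $(X,Y)\in\cP$. Then $f(tX,sY)$ has degree at most $p-1$ in each of $t$ and $s$. Suppose that $\lambda$ is associated to $X\ne0$, and let $Y_0$ be the component of $Y$ in $\g(0)$. Then $(X,Y_0)\in\cP$, and the coefficients of $t^{p-1}$ in $f(tX,Y)$ and $f(tX,Y_0)$ are equal and lie in $\g(2p-2)$.
\end{lemma}

\begin{proof}
We may assume $X\neq 0$. By (A1), $Y=\sum_{j\ge0}Y_j$ with $Y_j\in\g(j)$. Put $Y(r)=\sum r^jY_j$. For $r\ne0$ this is $\Ad_{\lambda(r)}Y$, so $(tX,Y(r))\in\cP$ for all $t,r\in k$. The polynomial $F(t,r)=f(tX,Y(r))$ satisfies
\[
\Ad_{\lambda(r)}F(t,1)=F(r^2t,r).
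\]
Hence its component in $\g(w)$ involves only monomials $t^ir^j$ with $2i+j=w$. By \eqref{Height} we have $i\le p-1$, and $i=p-1$ forces $w=2p-2$ and $j=0$. This proves the assertions about $t$. They apply also to $(X,sY)$, and the bound in $s$ follows by symmetry.
\end{proof}

\begin{proposition}\label{Formula}
There are equivariant morphisms $\omega_i:\cP\to\g$ such that
\[
\omega(tX,sY)=\sum_{i=1}^{p-1}t^is^{p-i}\,\omega_i(X,Y).
\]
If $\omega_{p-1}$ vanishes on $\cP$, then so does $\omega$.
\end{proposition}

\begin{proof}
The polynomial $\omega(tX,sY)$ vanishes when $t=0$ or $s=0$. By Lemma \ref{Degree}, its monomials $t^is^j$ therefore have $1\le i,j\le p-1$. For an integer $n$ we have $(nX)*(nY)=n(X*Y)$, so $i+j\equiv1\pmod{p-1}$. Since $2\le i+j\le 2p-2$, this gives $i+j=p$.

Let $\mathfrak a$ be a maximal set of commuting elements of $\cN$ containing $X$ and $Y$. It is a linear subspace. Also $\exp\mathfrak a$ is a maximal set of commuting elements of $\cU$, and hence a group. Thus $*$ is an associative polynomial law on $\mathfrak a$, and $\omega:\mathfrak a\times\mathfrak a\to\mathfrak a$ is homogeneous of degree $p$. The terms of degree $p$ in the associative law give
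\[
\omega(X,sY)+\omega(X+sY,rY)=\omega(sY,rY)+\omega(X,(s+r)Y).
\]
Differentiating at $r=0$, we obtain
\[
\omega_{p-1}(X+sY,Y)=\omega_{p-1}(sY,Y)+\tfrac{d}{ds}\,\omega(X,sY).
\]
If $\omega_{p-1}=0$, then $\omega(X,sY)$ has zero derivative, degree less than $p$, and no constant term. It is therefore zero.
\end{proof}

\begin{lemma}\label{Top}
Suppose that $G$ is simple or a general linear group, and that $p$ satisfies the bound in Table \ref{Bounds}. If $\lambda$ is associated to a nonzero $X\in\cN$, then $\dim\g(2p-2)\le1$.
\end{lemma}

\begin{proof}
Let $G$ be classical, and let $m$ be the number of Jordan blocks of $X$ of size $p$. By (A3), $\dim\g(2p-2)$ is $m^2$, $m(m+1)/2$, or $m(m-1)/2$ in the linear, symplectic, and orthogonal cases respectively. The bounds give $m\le1$ in the first two cases and $m\le2$ in the third, as required.

Let $G$ be exceptional, so that $p\ge5$, and suppose $\g(2p-2)\ne0$. By (A1), the space
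\[
I=(\ad X)^{p-1}\g(2-2p)
\]
is nonzero. Since $(\ad X)^p=0$, it is a $C$-submodule of $\Lie(C)$. It contains a nonzero element $H\in\Lie(S)$. Indeed, either $I\subset\Lie(S)$, or $I$ contains a root vector $e_\beta$ of $C^\circ$ and hence $[e_\beta,e_{-\beta}]\neq0$.

Put $L=C_G(S)$ and $\mathfrak l=\Lie(L)$. Then $H$ is central in $\mathfrak l$, and
\[
H\in[X,\g]\cap\mathfrak l=[X,\mathfrak l]\subset\Lie(L').
\]
So $\Lie(L')$ has nonzero center. As $p\ge5$, the group $L$ must have a component $A_m$ with $p\mid m+1$.

Under the bounds of Table \ref{Bounds}, this happens only for $E_6$ with $p=5$ and $L$ of type $A_4$ or $A_4+A_1$. By (A2), $X$ is regular in $\mathfrak l$. In Bourbaki's numbering, the weighted Dynkin diagrams of these two orbits are $(2,2,0,0,0,2)$ and $(1,1,1,0,1,1)$ (see \cite{LT}). In both cases the highest root $\theta$ has weight $8$, and $\alpha_2$ has positive weight. Every root other than $\theta$ is at most $\theta-\alpha_2$, so $\dim\g(8)=1$.
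\end{proof}

\begin{proposition}\label{Additive}
If $p$ is separably good and $(\star\star)$ holds, then $\exp(X+Y)=\exp X\exp Y$ for all $(X,Y)\in\cP$.
\end{proposition}

\begin{proof}
We work in one factor at a time. By Proposition \ref{Formula} it suffices to show that $\omega_{p-1}(X,Y)=0$, and we may assume $X\ne0$. By Lemma \ref{Degree},
\[
\omega_{p-1}(X,Y)=\omega_{p-1}(X,Y_0)\in\g(2p-2).
\]
The element $Y_0$ is nilpotent in $\Lie(C)$. Hence the derived group of $C^\circ$ has a cocharacter $\nu$ with $\lim_{r\to0}\Ad_{\nu(r)}Y_0=0$. This semisimple group fixes $X$, and by Lemma \ref{Top} it acts trivially on $\g(2p-2)$. So $\omega_{p-1}(X,\Ad_{\nu(r)}Y_0)$ is independent of $r$. Its limit is $\omega_{p-1}(X,0)=0$.
\end{proof}

\section{The Category of $\F_q$-expressible Subalgebras}\label{Category}

Condition $(\star\star)$ allows one bad prime, which we treat first. The reduction from characteristic zero used here goes back to Serre (see \cite{Seitz}, \S5).

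\begin{proposition}\label{G2}
Let $p=3$ and let $G=G_2\subset\mathrm{SO}_7$. The exponential map of $\mathrm{SO}_7$ restricts to a bijection from $\cN(\g)$ to $\cU(G)$.
\end{proposition}

\begin{proof}
The embedding is defined over $\mathbb Z_{(3)}$. Let $U$ be the unipotent radical of the standard Borel subgroup, let $U_1,U_2\subset U$ be those of the two maximal parabolic subgroups, and let $\mathfrak u,\mathfrak u_1,\mathfrak u_2$ be their Lie algebras.

The simple root vectors link the seven weight lines of $k^7$ in a chain, with coefficients $\pm1$ and $\pm2$. So an element of $\mathfrak u\setminus(\mathfrak u_1\cup\mathfrak u_2)$ or of $U\setminus(U_1\cup U_2)$ has a single Jordan block. Hence every element of $\cN$ is conjugate into some $\mathfrak u_i$, and every element of $\cU$ into some $U_i$.

In characteristic zero the elements of $\mathfrak u_i$ are not regular, so their Jordan blocks on the seven-dimensional module have size at most $3$. Thus over $\mathbb Q$ we have $X^3=0$ on $\mathfrak u_i$ and $(u-1)^3=0$ on $U_i$, and the maps
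\[
X\mapsto1+X+\tfrac12X^2,\qquad u\mapsto(u-1)-\tfrac12(u-1)^2
\]
are inverse isomorphisms between $\mathfrak u_i$ and $U_i$. Both $\mathfrak u_i$ and $U_i$ are flat closed subschemes of the space of matrices over $\mathbb Z_{(3)}$. So these statements hold over $\mathbb Z_{(3)}$, and hence over $k$.
\end{proof}

We use this bijection as the exponential map of $G_2$ in characteristic $3$. All automorphisms of $G_2$ are inner, so it is compatible with every $\F_3$-structure on a product of copies of $G_2$. Taking products over the factors of $G_{sc}$, we have defined $\exp$, and with it $\F_q$-linearity, whenever $(\star\star)$ holds.

\begin{theorem}\label{Suff}
Assume $(\star\star)$. Then $\exp:\cN\to\cU$ preserves commutation in both directions and sends sums of commuting elements to products. For every $q=p^d$, the assignment
\[
\cF(\epsilon)=\exp(\epsilon(\F_q))
\]
is an equivariant isomorphism from $\cC_\g(\F_q)$ onto the full subcategory of $\F_q$-linear subgroups in $\cC_{G(\F_q)}$. It sends dimension $r$ to rank $rd$. In particular, $\cC_\g(\F_p)\cong\cC_{G(\F_p)}$.
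\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{Exp} and Proposition \ref{Additive}. For $G_2$ with $p=3$ we apply these results to $\mathrm{SO}_7$, which satisfies $(\star\star)$, and use Proposition \ref{G2}.

The rest is the argument of \cite{Warner}. By additivity, $\cF(\epsilon)$ is an $\F_q$-linear subgroup of order $q^r$. Conversely, if $E$ is $\F_q$-linear, then $\log E$ is a commuting subset of $\cN(\F_q)$ closed under sums and $\F_q$-scalars. It is thus $\epsilon(\F_q)$ for a unique object $\epsilon$. A morphism is determined by its effect on $\epsilon(\F_q)$, and $\exp$ intertwines $\Ad_g$ with $c_g$. So $\cF$ is fully faithful and equivariant. Finally, every elementary abelian $p$-subgroup is $\F_p$-linear.
\end{proof}

For an $\F_q$-linear subgroup $E$, let $E_k$ be the group generated by the elements $u^c$ with $u\in E$ and $c\in k$. Call $E$ and $E'$ \emph{geometrically conjugate} if $E_k$ and $E'_k$ are conjugate in $G$.

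\begin{corollary}\label{Orbits}
Assume $(\star\star)$. The $G$-orbits of $\E(r,\g)$ defined over $\F_q$ are in bijection with the geometric conjugacy classes of $\F_q$-linear subgroups of rank $rd$ in $G(\F_q)$. The $\F_q$-points of an orbit correspond to the members of its class, and the $G(\F_q)$-orbits on these points correspond to $G(\F_q)$-conjugacy classes.
\end{corollary}

\begin{proof}
If $E=\cF(\epsilon)$, then $E_k=\exp(\epsilon)$ by additivity. Each orbit defined over $\F_q$ has an $\F_q$-point by Lang's theorem. Now apply Theorem \ref{Suff}.
\end{proof}

\begin{remark}
Theorem 4.3 of \cite{Warner} is stated in terms of $G$-conjugacy of the finite groups $E$ themselves. That relation is too fine, even for large $p$. In $\mathfrak{gl}_4$, consider the planes of block matrices $\left(\begin{smallmatrix}0&D\\0&0\end{smallmatrix}\right)$, where $D$ runs over a split or a nonsplit Cartan subalgebra of $\mathfrak{gl}_2$. The two planes lie in one $G$-orbit, but only the first of the two finite groups contains a transvection.
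\end{remark}

\section{Necessity of Condition $(\star\star)$}\label{Necessity}

\begin{theorem}\label{Main}
Let $p$ be any prime and let $G$ be any connected, reductive group over $\F_p$. There is an equivariant isomorphism $\cC_\g(\F_p)\to\cC_{G(\F_p)}$ if and only if $(\star\star)$ holds.
\end{theorem}

One direction is Theorem \ref{Suff}. For the other, we use only that an equivariant isomorphism $\cF$ is an isomorphism of posets which commutes with $G(\F_p)$. In particular it sends dimension to rank. For a nonzero $Z\in\cN(\F_p)$, write $\cF(Z)$ for the group of order $p$ attached to the line $kZ$. The line and the group have the same normalizer in $G(\F_p)$, so
\begin{equation}\label{Key}
\text{a $p$-element of $G(\F_p)$ fixes $Z$ if and only if it centralizes $\cF(Z)$.}
\end{equation}

We begin with two reductions.

\begin{lemma}\label{Inherit}
Let $z\in G(\F_p)$ be semisimple. Suppose that the derived group of $C_G(z)^\circ$ is an almost-direct product $M_1M_2$ of semisimple $\F_p$-subgroups, and that $z$ lies in the group $K$ generated by the $p$-elements of $M_2(\F_p)$. Then an equivariant isomorphism for $G$ restricts to one for $M_1$.
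\end{lemma}

\begin{proof}
By \eqref{Key}, $\cF$ matches the objects which are centralized by $K$. So it suffices to show that the nilpotent and unipotent elements fixed by $K$ are those of $\Lie(M_1)$ and $M_1$.

A nilpotent element $Z$ fixed by $K$ lies in $\Lie(C_G(z)^\circ)$. Hence $Z=Z_1+Z_2$ with $Z_i\in\Lie(M_i)$ nilpotent, and $K$ fixes $Z_2$. If $Z_2\ne0$, its stabilizer in $M_2$ lies in a proper parabolic subgroup \cite{Kempf}. However, $K$ contains regular unipotent elements of two opposite Borel subgroups, and a regular unipotent element lies in only one Borel subgroup. So $K$ lies in no proper parabolic subgroup of $M_2$, and $Z_2=0$. The same argument applies to unipotent elements.
\end{proof}

The next proof uses the Heisenberg pair in $\mathfrak{pgl}_p$, which also underlies examples in \cite{LMT} and \cite{PS}.

\begin{lemma}\label{Insep}
Suppose that $p$ is good for every component of $G$, except possibly components $G_2$ when $p=3$. If $p\mid|\pi|$, there is no equivariant isomorphism.
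\end{lemma}

\begin{proof}
A rank-preserving bijection of objects would force $\cN(\F_p)$ and $\cU(\F_p)$ to contain equally many commuting pairs. For $G_{sc}$ these two numbers are equal, by Theorem \ref{Exp} and Proposition \ref{G2}. On the group side, the number is the same for $G_{sc}$ and $G$. We show that on the Lie algebra side it is strictly larger for $G$.

The kernel of $\Lie(G_{sc})\to\g$ consists of central semisimple elements, so this map is injective on nilpotent elements. The kernel contains an $\F_p$-point $z\neq0$. The components $z_i$ of $z$ are scalars, and they can be nonzero only in factors $\mathfrak{sl}_n$ with $p\mid n$.

Consider the pairs $(X,Y)$ of elements of $\cN(\Lie(G_{sc}))$ which satisfy $[X,Y]=z$ and vanish in the factors where $z_i=0$. For $z_i\ne0$ we have
\[
k\langle x,y\rangle/(x^p,\ y^p,\ xy-yx-z_i)\cong M_p(k),
\]
and this algebra has exactly one module of dimension $n$ when $p\mid n$. So these pairs form a single nonempty $G_{sc}$-orbit, which is defined over $\F_p$. By Lang's theorem it has an $\F_p$-point. The image of that point is a commuting pair in $\g$ which does not come from a commuting pair in $\cN(\Lie(G_{sc}))$.
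\end{proof}

For odd primes, the obstruction will come from the following lemma.

\begin{lemma}\label{Bruhat}
Let $p$ be separably good and let $\lambda$ be associated to a nonzero $X\in\cN$. Suppose that
\[
g\exp(X)g^{-1}=\exp(aX)\,v
\]
with $g\in U^-$, $a\in k^\times$, and $v\in G_0$ unipotent. Then $v=1$.
\end{lemma}

\begin{proof}
Take $\varphi$ as in Theorem \ref{Exp}. In $\mathrm{SL}_2$ we have
\[
x_+(a)=x_-(a^{-1})\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix}x_-(a^{-1}).
\]
Let $n_a$ be the image under $\varphi$ of the middle matrix. Since $v$ normalizes $U^-$, the hypothesis gives $U^-n_1U^-=U^-n_avU^-$. Multiply on the left by $n_1^{-1}$, which conjugates $U^-$ to $U^+$. We obtain $n_1^{-1}n_av\in U^+U^-\cap G_0=\{1\}$. Hence $v=n_a^{-1}n_1$ lies in the image of $\lambda$, and so $v=1$.
\end{proof}

Every simply connected $\F_p$-simple group is a Weil restriction $\Res_{\F_q/\F_p}H$, with $H$ absolutely simple over some finite field $\F_q$. A cocharacter $\mu$ of the adjoint group gives a grading, which we write as $\g=\bigoplus\g_j$.

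\begin{lemma}\label{Config}
Let $p$ be odd and let $G=\Res_{\F_q/\F_p}H$ be simply connected. Suppose that $H$ is classical and violates the bound in Table \ref{Bounds}, or that $H=E_7$ and $p\in\{5,7\}$. Then there are nonzero commuting elements $X,Y\in\cN(\F_p)$, an $\F_p$-cocharacter $\mu$ of the adjoint group, and an element $g\in U^-(\F_p)$ with the following properties.
\begin{enumerate}
\item $2\mu$ is associated to $X$, $Y\in\g_0$, and $\Ad_gX=X+Y$.
\item $\mu+\nu$ lifts to $G$ for some $\F_p$-cocharacter $\nu$, possibly trivial, which commutes with $\mu$ and fixes every element of $\g$ that commutes with all of $\cN(\F_p)\cap\cc(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the data for $H$ over $\F_q$. Their Galois conjugates then give the data for $G$.

For $m=2$ or $3$, let $A=\F_p[x,y]/(x^p,y^m)$. Define $\beta(f_1,f_2)$ to be the coefficient of $x^{p-1}y^{m-1}$ in $f_1(-x,-y)f_2(x,y)$. This form is nondegenerate, alternating for $m=2$, and symmetric for $m=3$. Let $X$ and $Y$ be multiplication by $x$ and $y$, which are skew for $\beta$. Put
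\[
\mu(t)\,x^iy^j=t^{\,i-(p-1)/2}x^iy^j,
\]
and let $g$ be the algebra automorphism $x\mapsto x+y$, $y\mapsto y$. It is well defined because $(x+y)^p=0$. It preserves $\beta$ because it preserves total degree and fixes $x^{p-1}y^{m-1}$. Also $g\in U^-$ and $gXg^{-1}=X+Y$. By (A3), property 1 holds in $\mathrm{Sp}_{2p}$ for $m=2$ and in $\mathrm{SO}_{3p}$ for $m=3$.

For $n\ge2p$, the group $\mathrm{Sp}_{2p}$ embeds in $\mathrm{SL}_n$, $\mathrm{SU}_n$, and $\mathrm{Sp}_n$, acting trivially on a complement to $A$. This settles types $A$ and $C$, with $\nu$ trivial.

Likewise $\mathrm{SO}_{3p}$ embeds in every orthogonal group of dimension $n\ge3p$, and the unipotent element $g$ lifts to the spin group. If $\mu$ lifts, take $\nu$ trivial. Otherwise put $\nu(t)x^iy^j=t^{j-1}x^iy^j$. The positive weights of $\nu$ have odd sum $p$, so $\nu$ does not lift, and hence $\mu+\nu$ does. The copy of $\mathfrak{so}_3$ which acts on the variable $y$ contains $d\nu(1)$, and it is generated by two elements of $\cN(\F_p)\cap\cc(X)$. The weights of $\nu$ on $\g$ lie between $-2$ and $2$, so $\nu$ fixes every element which commutes with $d\nu(1)$. This proves property 2.

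Now let $H=E_7$. Let $L$ be a standard Levi subgroup of type $A_4+A_2$ if $p=5$, and of type $A_6$ if $p=7$. Let $X$ be the sum of its simple root vectors. Let $\mu$ be half the sum of its positive coroots, which lies in the coroot lattice, and take $\nu$ trivial. The orbit of $X$ is dense in $\cN$ \cite{CLNP}, and $C^\circ$ has type $A_1$ \cite{LT}. Choose a nonzero rational nilpotent element $Y\in\Lie(C)$. Then $X+t^{-1}Y\in\cN$ for all $t\ne0$.

The set $\Omega=\Ad(U^-P^+)X$ is an open neighborhood of $X$ in $\cN$. It is stable under the maps $t^{-1}\Ad_{\mu(t)}$, which send $X+Y$ to $X+t^{-1}Y$. Hence $X+Y\in\Omega$. So $X+Y=\Ad_gX_1$ with $g\in U^-$ and $X_1\in\g_{\ge1}$. Then $X_1=\Ad_g^{-1}(X+Y)\in X+\g_{\le0}$, which gives $X_1=X$. By (A1) the element $g$ is unique, and therefore rational.
\end{proof}

\begin{proposition}\label{Odd}
The groups in Lemma \ref{Config} admit no equivariant isomorphism.
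\end{proposition}

\begin{proof}
Suppose that $\cF$ exists. Write $\cF(X)=\langle\exp X'\rangle$ and $\cF(Y)=\langle\exp Y'\rangle$. By \eqref{Key} and Theorem \ref{Exp}, every $V\in\cN(\F_p)$ satisfies
\begin{equation}\label{Same}
[V,X]=0\iff[V,X']=0,\qquad [V,Y]=0\iff[V,Y']=0 .
\end{equation}
The group attached to the plane $kX+kY$ is $\cF(X)\times\cF(Y)$. It contains $\cF(X+Y)=c_g\cF(X)$ as a third subgroup of order $p$. Thus
\begin{equation}\label{Relation}
\Ad_gX'=(aX')*(bY')\quad\text{for some }a,b\in\F_p^\times .
\end{equation}
We will show that $Y'\in\g_0$ and that $2\mu$ is associated to $X'$. Then \eqref{Relation} contradicts Lemma \ref{Bruhat}, with $v=\exp(bY')$.

\emph{Step 1: $Y'\in\g_0$.} Let $X^-\in\g_{-1}$ be the nilpotent element opposite to $X$ in $d\varphi(\mathfrak{sl}_2)$. It is the only element of $\g_{-1}$ with $[X,X^-]=2\,d\mu(1)$, so it is rational. By the Jacobi identity, $[X^-,Y]\in\cc(X)\cap\g_{-1}=0$. Hence $Y'$ commutes with both $X$ and $X^-$, by \eqref{Same}. Since $\cc(X)\subset\g_{\ge0}$ and $\cc(X^-)\subset\g_{\le0}$, we get $Y'\in\g_0$.

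\emph{Step 2: $X'$ is homogeneous of positive degree.} By \eqref{Same} and \eqref{Height},
\[
X'\in\cc(X)\subset\g_0\oplus\cdots\oplus\g_{p-1}.
\]
Let $t$ generate $\F_p^\times$. By property 2 and \eqref{Same}, $\nu$ fixes $X$ and $X'$. So $(\mu+\nu)(t)\in G(\F_p)$ normalizes $kX$, and hence $\cF(X)$. It follows that $X'$ is an eigenvector for $\mu(t)$.

Suppose that the eigenvalue is $1$. Then $\mu(t)$ fixes $\Ad_gX'$, by \eqref{Relation} and Step 1. So the $p$-element $g^{-1}\mu(t)g\mu(t)^{-1}\in U^-(\F_p)$ fixes $X'$, and by \eqref{Key} it fixes $X$. This says that $X+t^{-1}Y=X+Y$, which is false because $p$ is odd. Therefore $X'\in\g_j$ for some $j$ with $1\le j\le p-2$.

\emph{Step 3: $j=1$.} The space $\g_{-1}$ lies in $\cN$, since $\g_{-p}=0$. The kernel of $\ad X'$ on $\g_{-1}$ is defined over $\F_p$, so it is zero by \eqref{Same} and (A1). As $g\in U^-$, there is $Z\in\g_{-1}$ such that
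\[
\Ad_gV\equiv V+[Z,V]\pmod{\g_{\le i-2}}\quad\text{for all }i\text{ and all }V\in\g_i .
\]
Taking $V=X$ gives $[Z,X]=Y$, so $Z\ne0$. Hence the left side of \eqref{Relation} has a nonzero component $[Z,X']$ in degree $j-1$. The right side is fixed by $\mu(\zeta)$ for a primitive $j$th root of unity $\zeta$. So $j$ divides $j-1$, and $j=1$.

\emph{Step 4.} The map $\ad X':\g_{-1}\to\g_0$ is injective, so the invariant form shows that $[\g_0,X']=\g_1$. (Here each $\mathrm{SL}_n$ is enlarged to $\mathrm{GL}_n$, as in \S\ref{Review}.) The $G_0$-orbits of $X$ and $X'$ are thus both open in $\g_1$, and they coincide. Hence $2\mu$ is associated to $X'$.
\end{proof}

\begin{proposition}\label{Even}
Let $p=2$ and let $G$ be $\F_2$-simple, of type other than $A_1$ and $A_2$. Then there is no equivariant isomorphism.
\end{proposition}

\begin{proof}
Write $G_{sc}=\Res_{\F_q/\F_2}H$. A line over $\F_2$ has one nonzero point, and a plane has three. So an equivariant isomorphism yields an $H(\F_q)$-equivariant injection $\sigma$ from $\cN(\Lie(H))(\F_q)$ to $\cU(H)(\F_q)$ such that
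\[
\sigma(X+Y)=\sigma(X)\sigma(Y)\quad\text{whenever }[X,Y]=0.
\]
Fix a rational Borel subgroup $TU$ of $H$, with highest root $\theta$. Write $x_\alpha(t)$ for root elements and $e_\alpha$ for the corresponding root vectors.

\emph{Case 1: $H$ is not $G_2$ or ${}^3D_4$.} Let $e$ be a rational element of $\Lie(U_\theta)$. It is fixed by the Sylow $2$-subgroup $U(\F_q)$, so $\sigma(e)$ lies in the center of that group. This center is $U_\theta(\F_q)$, except in types $B$, $C$, and $F$. In those types it is $U_\theta(\F_q)U_{\theta'}(\F_q)$, where $\theta'$ is the highest short root (see \cite{GLS}, \S3.3). There $\gamma=\theta-2\theta'$ is a root, and $x_\gamma(1)$ centralizes $U_\theta$ but no nontrivial element of $U_{\theta'}$. So $\sigma(e)\in U_\theta(\F_q)$ in all cases. By conjugation, the same holds for every rational long root subgroup.

The group $H$ contains an $\F_q$-subgroup $\mathrm{Sp}_4$ whose long root subgroups are long root subgroups of $H$. It is a subsystem subgroup in types $B$, $C$, and $F$, and otherwise it lies in a subsystem subgroup $\mathrm{SL}_4$ or $\mathrm{SU}_4$. Let $\alpha$ and $\beta$ be its short and long simple roots. We have $\sigma(e_\beta)=x_\beta(c)$ for some $c\ne0$. The Weyl group then gives $\sigma(e_{2\alpha+\beta})=x_{2\alpha+\beta}(c)$.

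Conjugation by $x_\alpha(1)$ acts by
\[
e_\beta\mapsto e_\beta+e_{\alpha+\beta}+e_{2\alpha+\beta},\qquad
x_\beta(c)\mapsto x_\beta(c)x_{\alpha+\beta}(c)x_{2\alpha+\beta}(c).
\]
The three root vectors commute, so $\sigma(e_{\alpha+\beta})=x_{\alpha+\beta}(c)$. The Weyl group gives $\sigma(e_\alpha)=x_\alpha(c)$. Conjugation by $x_\beta(1)$ acts by
\[
e_\alpha\mapsto e_\alpha+e_{\alpha+\beta},\qquad
x_\alpha(c)\mapsto x_\alpha(c)x_{\alpha+\beta}(c)x_{2\alpha+\beta}(c^2).
\]
Since $[e_\alpha,e_{\alpha+\beta}]=\pm2e_{2\alpha+\beta}=0$, additivity forces $c^2=0$. This is a contradiction.

\emph{Case 2: $H$ is $G_2$ or ${}^3D_4$.} Let $\alpha$ and $\beta$ be the short and long simple roots of $G_2\subset H$. Then $\theta=3\alpha+2\beta$ is orthogonal to $\alpha$. Let $M$ be generated by the root subgroups of $H$ orthogonal to $\theta$, so that $M(\F_q)$ is $\mathrm{SL}_2(\F_q)$ or $\mathrm{SL}_2(\F_{q^3})$.

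An element $z$ of order $3$ in $\langle x_\theta(1),x_{-\theta}(1)\rangle$ fixes $e_\alpha$, and $M$ is the derived group of $C_H(z)^\circ$. Hence $\sigma(e_\alpha)\in M(\F_q)$. It centralizes the Sylow $2$-subgroup $(U\cap M)(\F_q)$, so it is a nontrivial element of that subgroup. Therefore $\sigma(e_\alpha)=t\,x_\alpha(1)t^{-1}$ for some $t\in T(k)$ with $\beta(t)=1$. Applying the reflection in $\beta$, we find $\sigma(e_{\alpha+\beta})=t\,x_{\alpha+\beta}(1)t^{-1}$.

Again $[e_\alpha,e_{\alpha+\beta}]=0$, so these two elements must commute. But the commutator of $x_\alpha(1)$ and $x_{\alpha+\beta}(1)$ is
\[
x_{2\alpha+\beta}(\pm2)\,x_{3\alpha+\beta}(\pm3)\,x_{3\alpha+2\beta}(\pm3)\ne1 ,
\]
a contradiction.
\end{proof}

\newproof{pmain}{Proof of Theorem \ref{Main}}
\begin{pmain}
Suppose that $G$ has an equivariant isomorphism, and that an $\F_p$-simple factor $M$ of $G'$ violates the bound in Table \ref{Bounds}. By Lemma \ref{Inherit} with $z=1$, the group $M$ also has an equivariant isomorphism. Proposition \ref{Even} shows that $p$ is odd.

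If $M$ is exceptional, then it has type $F_4$ or $E_6$ with $p=3$, or type $E_7$ or $E_8$ with $p\le7$. Unless it has type $E_7$ with $p\in\{5,7\}$, we apply Lemma \ref{Inherit} to $M$. We take $M_2$ to be generated by the subgroups $U_{\pm\theta}$, and $z$ to be the product of the elements $\theta^\vee(-1)$, where $\theta$ runs over the highest roots of the components. This replaces the types $F_4$, $E_6$, $E_7$, $E_8$ by $C_3$, $A_5$, $D_6$, $E_7$ respectively, and the bound is still violated. After at most two such steps, $M$ has one of the types in Lemma \ref{Config}.

By Lemma \ref{Insep}, the cover $M_{sc}\to M$ is separable. So $M_{sc}$ has an equivariant isomorphism as well, contrary to Proposition \ref{Odd}. This proves part (1) of $(\star\star)$. Part (2) now follows from Lemma \ref{Insep} applied to $G$.
\end{pmain}

\section{Rational Points beyond Condition $(\star\star)$}\label{Beyond}

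Call an object $\epsilon$ of $\cC_\g(\F_q)$ \emph{$\omega$-closed} if $\omega(X,Y)\in\epsilon$ for all $X,Y\in\epsilon(\F_q)$.

\begin{theorem}\label{All}
Let $p$ be any separably good prime.
\begin{enumerate}
\item For every $r$, the number of $\F_p$-points of $\E(r,\g)$ equals the number of elementary abelian $p$-subgroups of rank $r$ in $G(\F_p)$.
\item For $q>p$, the assignment $\epsilon\mapsto\exp(\epsilon(\F_q))$ is an equivariant isomorphism from the full subcategory of $\omega$-closed objects of $\cC_\g(\F_q)$ onto the full subcategory of $\F_q$-linear subgroups.
\item If $q>p$ and $(\star\star)$ fails, then $G(\F_q)$ has strictly fewer $\F_q$-linear subgroups of rank $2d$ than $\E(2,\g)$ has $\F_q$-points. In that case $\cC_\g(\F_q)$ is not isomorphic, even abstractly, to the category of $\F_q$-linear subgroups.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $a_s$ and $b_s$ be the numbers of subalgebras and subgroups of rank $s$. Let $N(r,s)$ be the number of linear surjections $\F_p^r\to\F_p^s$. Then $\sum_{s\le r}N(r,s)a_s$ counts the commuting $r$-tuples in $\cN(\F_p)$, and $\sum_{s\le r}N(r,s)b_s$ counts those in $\cU(\F_p)$. The two sums are equal by Theorem \ref{Exp}, so $a_r=b_r$ by induction.

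2. If $\epsilon$ is $\omega$-closed, then $\epsilon(\F_q)$ is closed under $*$, and its exponential is an $\F_q$-linear subgroup.

For the converse we need an identity. Let $(X,Y)\in\cP$ and $W=\omega(X,Y)$. The elements $X,Y,W$ lie in a common elementary subalgebra, as in the proof of Proposition \ref{Formula}. We claim that
\begin{equation}\label{Second}
\omega\big(a(X+Y)+bW,\ cW\big)=0\quad\text{for all }a,b,c\in k .
\end{equation}
The left side is an equivariant morphism on $\cP$. When $(X,Y)$ is replaced by $(tX,sY)$, each of its monomials has total degree at least $(p-1)+p$, by Proposition \ref{Formula}. So it vanishes by Lemma \ref{Degree}.

Now let $E$ be $\F_q$-linear. The set $V=\log E$ is a group under $*$ and is stable under $\F_q$-scalars. Take $X,Y\in V$ and $c\in\F_q\setminus\F_p$. By \eqref{Second},
\[
\big(c(X*Y)\big)*\big((c^p-c)W\big)=cX+cY+c^pW=(cX)*(cY).
\]
Hence $(c^p-c)W\in V$, and so $W\in V$. Using \eqref{Second} again, $X+Y=(X*Y)*(-W)\in V$. Thus $V=\epsilon(\F_q)$ for an $\omega$-closed object $\epsilon$. Morphisms are treated as in Theorem \ref{Suff}.

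3. By part 2, the first number is at most the second, and the same inequality holds in every rank. If equality holds in rank $2d$, then every $\F_q$-expressible elementary plane is $\omega$-closed. Then $X*Y\in\F_pX+\F_pY$ for all commuting $X,Y\in\cN(\F_p)$. So $\exp(\epsilon(\F_p))$ is a subgroup for every object $\epsilon$ of $\cC_\g(\F_p)$. By part 1, every elementary abelian $p$-subgroup arises in this way. This gives an equivariant isomorphism over $\F_p$, and Theorem \ref{Main} implies $(\star\star)$.
\end{proof}

In contrast with part 3, the word ``equivariant'' cannot be removed from Theorem \ref{Main}.

\begin{example}\label{GL4}
Let $G=\mathrm{GL}_4$ and $p=2$, so that $(\star\star)$ fails. We identify each object $\epsilon$ with its set of $\F_2$-points. If all products in $\epsilon$ vanish, put $\phi_\epsilon(Z)=1+Z$. Otherwise $\epsilon$ generates an algebra $A\cong\F_2[x,y]/(x^2,y^2)$ acting regularly. In this case put $\phi_\epsilon(Z)=1+Z$ for $Z\in\{0,xy\}$, and $\phi_\epsilon(Z)=1+Z+xy$ for all other $Z$.

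Each $\phi_\epsilon$ is an injective homomorphism, the family commutes with conjugation, and $\epsilon\mapsto\phi_\epsilon(\epsilon)$ is a bijection on objects. For $\epsilon\subset\epsilon'$, the maps $\phi_\epsilon$ and $\phi_{\epsilon'}|_\epsilon$ agree unless only $\epsilon'$ is of the second kind. Then $\epsilon\subset\langle Z,xy\rangle$ for a generator $Z$ of $A$. The two maps differ by conjugation by an automorphism of $A$ which sends $Z$ to $Z+xy$ and fixes $xy$. Hence $f\mapsto\phi_{\epsilon'}f\phi_\epsilon^{-1}$ is a bijection on morphisms, and $\cC_\g(\F_2)\cong\cC_{G(\F_2)}$ as abstract categories.
\end{example}

\begin{question}
For which separably good primes outside $(\star\star)$ are $\cC_\g(\F_p)$ and $\cC_{G(\F_p)}$ isomorphic as abstract categories? In particular, is the number of $G(\F_p)$-orbits on $\E(r,\g)(\F_p)$ always equal to the number of conjugacy classes of elementary abelian $p$-subgroups of rank $r$?
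\end{question}

\end{document}
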